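\documentclass[12pt]{amsart}

\usepackage{amssymb,fullpage,euscript}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{df}{Definition}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\gl}{{\mathfrak{gl}}}
\newcommand{\so}{{\mathfrak{so}}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\gS}{{\EuScript S}}
\newcommand{\gC}{{\EuScript C}}
\newcommand{\co}{{\mathcal O}}
\newcommand{\bbk}{\Bbbk}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\textsl{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\setlength{\parskip}{3pt plus 2pt minus 0pt}

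\title[Completeness of Gelfand--Tsetlin subalgebras]
{Minimal polynomials and completeness of Gelfand--Tsetlin subalgebras
on coadjoint orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{integrable systems, coisotropic actions, coadjoint orbits, minimal polynomial}
\subjclass[2020]{17B63, 17B08, 14L30}

\begin{abstract}
Panyushev and Yakimova proved that the Gelfand--Tsetlin subalgebras of $\gS(\gl_n)$ and
$\gS(\so_n)$ are complete on every coadjoint orbit, and that $\GL_{n-1}$, respectively
$\SO_{n-1}$, acts coisotropically on each orbit. We derive these results from one
lemma of linear algebra, obtained by differentiating the minimal polynomial. The same argument
covers both series and all orbits.
\end{abstract}
\maketitle

\section*{Introduction}
\noindent
An integrable system on a symplectic variety $M$ consists of $\frac12\dim M$ independent
functions whose pairwise Poisson brackets vanish. If $M$ is a coadjoint orbit of a group $G$ with
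Lie algebra $\g$, one looks for such functions in a Poisson-commutative subalgebra of the
symmetric algebra $\gS(\g)$. The subalgebra is called {\it complete\/} on $M$ if its restriction
to $M$ supplies enough of them. Completeness on generic orbits does not in itself tell us
what happens on the smaller ones.

We work over an algebraically closed field $\bbk$ of characteristic zero. Let $G(n)$ be either
$\GL_n$ or $\SO_n$, with Lie algebra $\g(n)$. The {\it Gelfand--Tsetlin subalgebra\/}
$\gC\subset\gS(\g(n))$ is generated by the symmetric invariants of the members of the chain
\[
   \g(n)\supset\g(n-1)\supset\dots\supset\g(1).
\]
For compact groups, the corresponding integrable systems are due to Guillemin and
Sternberg~\cite{gs1,gs2}. In the complex setting, completeness of $\gC$ on the regular orbits was
established by Kostant and Wallach for $\gl_n$~\cite[Thm~3.36]{KW} and by Colarusso and Evens for
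$\so_n$~\cite{CE}. The general result is that of Panyushev and
Yakimova~\cite[Thms~4.3, 4.4, 5.8]{PY}:
\begin{center}
{\it $\gC$ is complete on every coadjoint orbit of $G(n)$,\\
and the action of $G(n{-}1)$ on every such orbit is coisotropic.}
\end{center}
This note gives an elementary proof of it, see Theorem~\ref{thm-main}.

In \cite{PY}, the two series are handled by different methods. For $\gl_n$, a special
representative of each nilpotent orbit is built from its partition, and the associated cones of
Borho and Kraft~\cite{BK} carry the result over to the other orbits. For $\so_n$, the proof
starts from the sphericity of the flag variety under $\SO_{n-1}$ and passes through its cotangent
bundle to the regular nilpotent orbit. It reaches the remaining orbits by studying the corank
on sheets and their closures, which requires results of Losev on invariants of
Hamiltonian actions in the form given in~\cite{AP}. The general theorems of~\cite{PY} on sheets
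and on Mishchenko--Fomenko subalgebras are neither used nor reproved here.

Our argument stays on one orbit and in one tangent space. Every matrix is conjugate to a matrix
$x$ for which the last basis vector generates a cyclic subspace of the largest possible dimension,
both for $x$ and for its transpose. Let $y$ be the corner of $x$ of size $n-1$.
Differentiating the minimal polynomial along the orbit, we find that a tangent vector at $x$ with
zero corner has the form $[q(y),x]$ for a polynomial $q$, see Lemma~\ref{lm-key}. This is already
the coisotropy, and a short induction turns it into completeness. As a by-product, we single out a
complete family among the traces of powers of the corners, see Corollary~\ref{cl-family}.

Several ingredients come from earlier work. Induction along a chain of coisotropic actions is the
method of Thimm and Guillemin--Sternberg~\cite{gs2}; Proposition~\ref{prop-ind} is a pointwise
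form of it. Powers of corners serve as the differentials of $\gC$ in \cite{KW} and \cite{PY}.
For a regular matrix, our condition on the last basis vector amounts to the regularity
condition of Rallis and Schiffmann~\cite{RS}. Tangent vectors of rank one to adjoint orbits
play a part in the proof of the multiplicity one theorem~\cite{AGRS}. Finally, differentiating
the minimal polynomial is a familiar way to study a conjugacy class, see e.g.~\cite[Sect.~2]{Mu}.

\section{Poisson brackets and Gelfand--Tsetlin subalgebras}
\label{sect:prelim}

\noindent
Let $e_1,\dots,e_n$ be the standard basis of the space of columns $\bbk^n$. We realise $\so_n$ as
the algebra of skew-symmetric matrices and embed $G(m)$ in $G(n)$ as the north-west block. Set
\[
    G=G(n),\quad \g=\g(n),\quad H=G(n-1),\quad \h=\g(n-1).
\]
For a matrix $x$, let $x_m$ be its north-west corner of size $m$. The powers of $x_m$, including
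the zeroth one, and its minimal polynomial are computed in $\gl_m$. Elements of $\gl_m$ are padded
with zeros when regarded as elements of $\gl_n$.

The invariant form $(\xi,\eta)=\tr(\xi\eta)$ is non-degenerate on each $\g(m)$, and
$x\mapsto x_m$ is the $G(m)$-equivariant orthogonal projection of $\g$ onto $\g(m)$. The sign
$\perp$ refers to this form. Invariance shows that $[\g,x]$ is the orthogonal complement of the
centraliser $\g^x$.

Identify $\g^*$ with $\g$. Then $\gS(\g(m))$ consists of the polynomial functions of $x_m$,
the differential $\dd_xF$ of $F\in\gS(\g)$ is an element of $\g$, and
$\{F,F'\}(x)=(x,[\dd_xF,\dd_xF'])$. The tangent space to an orbit $\co\subset\g$ at $x$ is
$[\g,x]$, with the symplectic form
\begin{equation}\label{eq-omega}
    \omega_x([\xi,x],[\eta,x])=(x,[\xi,\eta])=(\xi,[\eta,x]).
\end{equation}
Hence, for any subspace $V\subset\g$,
\begin{equation}\label{eq-perp}
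    \text{the $\omega_x$-orthogonal complement of $[V,x]$ is $[\g,x]\cap V^\perp$.}
\end{equation}
A subspace of $[\g,x]$ is {\it coisotropic\/} if it contains its $\omega_x$-orthogonal complement.
Its dimension is then at least $\frac12\dim\co$.

\begin{df}
A Poisson-commutative subalgebra of $\gS(\g)$ is {\it complete on\/} $\co$ if it contains
$\frac12\dim\co$ elements whose restrictions to $\co$ are algebraically independent. Such elements
form a {\it complete family}. The action of $H$ on $\co$ is {\it coisotropic\/} if $[\h,x]$ is
coisotropic for all $x$ in a dense open subset of $\co$.
\end{df}

The algebra $\gC$ is generated by $\gS(\g(m))^{G(m)}$ with $1\le m\le n$. It is
Poisson-commutative, because $\gS(\g(m))^{G(m)}$ commutes with $\gS(\g(j))$ for $j\le m$.
For $x\in\g$, put
\[
   L(x)=\big\langle\, x_m^{\,k-1} \mid 1\le m<n,\ k\ge 1,\ \text{$k$ even if $\g=\so_n$}
   \,\big\rangle_{\bbk}\subset\h .
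\]
The function $x\mapsto\frac1k\tr(x_m^k)$ lies in $\gC$, and for the above $m$ and $k$ its
differential at $x$ is $x_m^{k-1}$. Thus each element of $L(x)$ equals $\dd_xF$ for some $F\in\gC$.

\section{Corners of matrices and the minimal polynomial}
\label{sect:key}

\noindent
Let $f$ be the minimal polynomial of $x\in\gl_n$ and $d=\deg f$. A vector $v\in\bbk^n$ is
{\it maximal\/} for $x$ if $v,xv,\dots,x^{d-1}v$ are linearly independent. The other vectors make up
the union of the proper subspaces $\ker\tilde f(x)$, where $\tilde f$ runs over the finitely many
monic divisors of $f$ different from $f$. So the maximal vectors form a dense open cone in $\bbk^n$.

\begin{df}
A matrix $x\in\gl_n$ is {\it well placed\/} if $e_n$ is maximal for both $x$ and $x^\top$. It is
{\it admissible\/} if each corner $x_m$, $1\le m\le n$, is well placed as an element of $\gl_m$.
\end{df}

\begin{lm}\label{lm-exist}
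Every $G$-orbit in $\g$ contains an admissible element.
\end{lm}
\begin{proof}
All matrices of size one are admissible, so let $n\ge2$ and $x\in\g$. Choose maximal vectors $v$
for $x$ and $w$ for $x^\top$ with $w^\top v=1$. In the orthogonal case $x^\top=-x$, and we take
$w=v$. There is $g\in G$ such that $ge_n=v$ and $e_n^\top g^{-1}=w^\top$: its first $n-1$ columns
form a basis of $\ker w^\top$, orthonormal and suitably oriented if $G=\SO_n$.
Then $g^{-1}xg$ is well placed. Conjugation by $H$ preserves this property, as $H$ fixes $e_n$ and
$e_n^\top$. By induction on $n$, such a conjugation makes the corner of size $n-1$ admissible.
\end{proof}

\begin{lm}\label{lm-key}
Let $n\ge 2$, let $x\in\g$ be well placed, and put $y=x_{n-1}$. If $z\in[\g,x]$ and $z_{n-1}=0$, then
\[
      z=[q(y),x]
\]
for a polynomial $q$ of degree at most $d-2$, which is odd if $\g=\so_n$. In particular,
$z\in[L(x),x]$.
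\end{lm}
\begin{proof}
We compute in $\gl_n$. Write $f=\sum_k a_kt^k$ and set $f_i=\sum_{k>i}a_kt^{k-1-i}$ for $0\le i<d$.
The polynomial $f_i$ is monic of degree $d-1-i$. If $z=[\xi,x]$, then the Leibniz rule gives
\[
    0=[\xi,f(x)]=\sum_{i=0}^{d-1}x^i\,z\,f_i(x).
\]
Put $e=e_n$. Since $z_{n-1}=0$, we have $z=ue^\top+ew^\top$ with $u\in\bbk^{n-1}$ and $w\in\bbk^n$.
Therefore
\begin{equation}\label{eq-key}
    \sum_{i=0}^{d-1}(x^iu)\big(e^\top f_i(x)\big)
   +\sum_{i=0}^{d-1}(x^ie)\big(w^\top f_i(x)\big)=0 .
\end{equation}
The rows $e^\top f_i(x)$ are linearly independent, because $e$ is maximal for $x^\top$. Multiply
\eqref{eq-key} on the right by a column $s$ such that $e^\top f_i(x)s=\delta_{i0}$. This shows that
$u\in\langle e,xe,\dots,x^{d-1}e\rangle_\bbk$.

Write $x=\left(\begin{smallmatrix} y&b\\ c&\alpha\end{smallmatrix}\right)$. As $xe\in b+\bbk e$
and $xv\in yv+\bbk e$ for $v\in\bbk^{n-1}$, we have
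\begin{equation}\label{eq-span}
   \langle e,xe,\dots,x^{d-1}e\rangle_\bbk\subset
   \bbk e\oplus\langle b,yb,\dots,y^{d-2}b\rangle_\bbk .
\end{equation}
Hence $u=q(y)b$ with $\deg q\le d-2$. Now
\begin{equation}\label{eq-comm}
   [q(y),x]=\begin{pmatrix}0&q(y)b\\-c\,q(y)&0\end{pmatrix},
\end{equation}
so that $z-[q(y),x]=e\tilde w^\top$ for some $\tilde w\in\bbk^n$. This matrix also lies in
$[\gl_n,x]$, and for it \eqref{eq-key} reads $\sum_i(x^ie)\big(\tilde w^\top f_i(x)\big)=0$. The
columns $x^ie$ are linearly independent and $f_{d-1}=1$. Thus $\tilde w=0$ and $z=[q(y),x]$.

If $\g=\so_n$, then $[y^j,x]$ is symmetric for even $j$ and skew-symmetric for odd $j$. Since $z$ is
skew-symmetric, $q$ may be replaced by its odd part.
\end{proof}

\section{Completeness and coisotropic actions}
\label{sect:main}

\begin{prop}\label{prop-ind}
If $x\in\g$ is admissible, then $[\g,x]\cap L(x)^\perp\subset[L(x),x]$.
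\end{prop}
\begin{proof}
We use induction on $n$. For $n=1$, we have $[\g,x]=0$. Let $n\ge2$. The corner $y=x_{n-1}$ is
admissible in $\h$, and $L(y)\subset L(x)$. Take $z\in[\g,x]\cap L(x)^\perp$.

For $\eta\in\h^y$, we have $[\eta,x]_{n-1}=[\eta,y]=0$. Lemma~\ref{lm-key} yields
$[\eta,x]\in[L(x),x]$, that is, $\eta\in L(x)+\g^x$. Both summands are orthogonal to $z$, whence
$(\eta,z_{n-1})=(\eta,z)=0$. As this holds for all $\eta\in\h^y$, we get $z_{n-1}\in[\h,y]$.

Since $z_{n-1}$ is also orthogonal to $L(y)$, the induction hypothesis provides $\lambda\in L(y)$
with $z_{n-1}=[\lambda,y]$. Then $z-[\lambda,x]$ has zero corner, and it lies in $[L(x),x]$ by
Lemma~\ref{lm-key} again. Hence so does $z$.
\end{proof}

\begin{thm}[{\cite[Thms~4.3, 4.4, 5.8]{PY}}]\label{thm-main}
Let $G$ be $\GL_n$ or $\SO_n$ with $n\ge2$, and let $\co\subset\g\simeq\g^*$ be any $G$-orbit. Then
\begin{itemize}
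\item[\sf (i)] the Gelfand--Tsetlin subalgebra $\gC$ is complete on $\co$;
\item[\sf (ii)] the action of $H=G(n{-}1)$ on $\co$ is coisotropic.
\end{itemize}
\end{thm}
\begin{proof}
{\sf (i)} Take an admissible $x\in\co$, see Lemma~\ref{lm-exist}. By Proposition~\ref{prop-ind}
and~\eqref{eq-perp}, the subspace $[L(x),x]$ is coisotropic, so its dimension is at least
$r=\frac12\dim\co$. Hence there are $F_1,\dots,F_r\in\gC$ such that the vectors $[\dd_xF_i,x]$ are
linearly independent. By~\eqref{eq-omega}, the differential of $F_i|_\co$ at $x$ is
$\omega_x([\dd_xF_i,x],\,\cdot\,)$. These differentials are therefore linearly independent, and the
functions $F_i|_\co$ are algebraically independent.

{\sf (ii)} Since $d$ is constant on $\co$, the well placed elements form an open subset of $\co$. It is
non-empty by Lemma~\ref{lm-exist}, hence dense. At each point $x$ of this subset, Lemma~\ref{lm-key}
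gives $[\g,x]\cap\h^\perp\subset[L(x),x]\subset[\h,x]$. It remains to apply~\eqref{eq-perp}.
\end{proof}

\begin{rmk}
The coadjoint orbits of ${\rm SL}_n$ are the $\GL_n$-orbits of traceless matrices. So the theorem
also covers the Gelfand--Tsetlin subalgebra of $\gS(\mathfrak{sl}_n)$, i.e., the restriction of
$\gC$ to $\mathfrak{sl}_n$.
\end{rmk}

\subsection{Complete families}
The degree bound in Lemma~\ref{lm-key} has not been needed so far. It tells us which functions to keep
on a given orbit.

\begin{cl}\label{cl-family}
Let $x\in\g$ be admissible and let $d_m$ be the degree of the minimal polynomial of $x_m$. Then the
functions
\[
   X\mapsto\tr(X_m^k),\qquad 1\le m<n,\quad 1\le k<d_{m+1},\quad \text{$k$ even if\/ $\g=\so_n$},
\]
form a complete family on $Gx$.
\end{cl}
\begin{proof}
Let $L'(x)\subset L(x)$ be the span of their differentials at $x$. Lemma~\ref{lm-key} gives in fact
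$z\in[L'(x),x]$, and $L'(x_{n-1})\subset L'(x)$. Hence the proof of Proposition~\ref{prop-ind}
applies to $L'$, and $[L'(x),x]$ is coisotropic. It is also isotropic, because $\gC$ is
Poisson-commutative. Its dimension is thus $\frac12\dim Gx$, and we only have to check that the
corresponding vectors $[x_m^{k-1},x]$ are linearly independent.

Suppose that $\sum_{j<n}[q_j(x_j),x]=0$ with $\deg q_j\le d_{j+1}-2$, and let $m$ be the smallest
index with $q_m\ne0$. Taking the corner of size $m+1$ kills the terms with $j>m$ and leaves
$[q_m(x_m),x_{m+1}]=0$. In the notation of Lemma~\ref{lm-key}, applied to $x_{m+1}$, this gives
$q_m(y)b=0$ by~\eqref{eq-comm}. But the left-hand side of \eqref{eq-span} has dimension $d=d_{m+1}$,
so $b,yb,\dots,y^{d-2}b$ are linearly independent. Hence $q_m=0$, a contradiction.
\end{proof}

\begin{ex}
Let $\g=\gl_n$ and $x=vw^\top$, where all coordinates of $v$ and $w$ are non-zero. Then $x$ is
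admissible and $d_m=2$ for all $m\ge2$. The complete family consists of the $n-1$ linear functions
$\tr X_1,\dots,\tr X_{n-1}$. The orbit is the minimal nilpotent one if $w^\top v=0$ and is semisimple
otherwise; the argument makes no distinction between these cases.
\end{ex}

\end{document}
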